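\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Polygons of lines and interpolation on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N25, 14J45, 14H60}

\begin{abstract}
We give a short proof of Ran's interpolation theorem for curves of any genus and high degree in $\P^n$ and on general Fano hypersurfaces. Rational curves of all degrees are obtained by smoothing a chain of lines that winds around a fixed polygon, and the genus is raised by attaching rational bridges. The ambient space is never broken into components. In degree $d<n$ the proof also removes the arithmetical conditions from the theorem and yields incidence to general subvarieties.
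\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Notions of interpolation}
Let $C$ be a smooth curve on a smooth variety $X$, over an algebraically closed field $\kk$ of any characteristic. The normal bundle $N_C$ governs the conditions that can be imposed on deformations of $C$. The bundle $T_X|_C$ does the same when the moduli of the pointed curve are prescribed as well.

We use the terminology of \cite{Ran}. A generically generated bundle $E$ on $C$ with $H^1(E)=0$ is \emph{balanced} if the evaluation map
\[H^0(E)\to E|_{x_1}\oplus\dots\oplus E|_{x_s}\]
has maximal rank for every $s$ and general points $x_i$. It is \emph{ultra-balanced} if this remains true when the fibres are replaced by general quotients of any given dimensions. The curve is called (ultra-)balanced if $N_C$ is, and we call it (ultra) \emph{ambient-balanced} if $T_X|_C$ is (ultra-)balanced. Thus a balanced curve moves through the expected number of general points, and an ultra-balanced one meets the expected collections of general subvarieties.

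\subsection{Known results}
In $\P^n$ the normal bundle was treated by Sacchiero \cite{Sa} in genus $0$, by Atanasov, Larson and Yang \cite{ALY} for nonspecial curves, and by Larson and Vogt \cite{LV} for all Brill--Noether curves. The restricted tangent bundle was treated by Larson \cite{La}.

On general Fano hypersurfaces, Coskun and Riedl \cite{CR2} found balanced rational curves of degree $e\le n$, and Ran \cite{Ran1,Ran2} found them in further degrees. Mioranci \cite{Mi} determined the degrees $e$ of ambient-balanced rational curves, when the characteristic does not divide $e$. In arbitrary genus the result is Ran's theorem \cite{Ran}. Its proof degenerates the ambient space to a reducible variety (a fan or fang), and uses log tangent bundles, the genus $0$ theory of \cite{Ran2}, and an arithmetical appendix by Chang. We know of no other proof for hypersurfaces.

\subsection{Results}
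We prove Ran's theorem in the following form. Curves in the statement are smooth and embedded, of genus $g$ and degree $e$.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item[(A)] If $n\ge3$ and $e\ge 2(g+1)n$, the general curve in $\P^n$ is ultra ambient-balanced. It is also ultra-balanced, unless $\operatorname{char}\kk=2$, $g=0$ and $e\not\equiv1 \pmod{n-1}$.
\item[(B)] A general hypersurface of degree $n$ in $\P^n$, $n\ge4$, contains a curve that is both ultra-balanced and ultra ambient-balanced, provided $g\ge1$ and $e\ge4g(n-1)$, or $g=0$ and $e\ge n$. For $g=0$ and $e=n-1$ it contains an ultra-balanced curve.
\item[(C)] A general hypersurface of degree $d$ in $\P^n$, $3\le d<n$, contains an ultra-balanced curve and an ultra ambient-balanced curve, provided $(n+1-d)e\ge(g+1)n^2$.
\end{enumerate}
\end{mainthm}

Parts (A) and (B) are the statements of \cite{Ran}, less two cases that are included there but are false. The exception in (A) is genuine by \cite[\S2.2]{LV}. In (B), for $g=0$ and $e=n-1$, the bundle $T_X|_C$ has slope $1$ and contains $T_C=\O(2)$, so it cannot be balanced (see also \cite{Mi}). Part (C) is stronger than its counterpart in \cite{Ran}, which has further arithmetical hypotheses and does not give the ultra versions. The comparison is made in \S\ref{sec-fano}.

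\subsection{Methods}
Let $Y$ be a closed polygon of coordinate lines. We write down a vector bundle on $Y$ and show that it is the normal bundle of $Y$ in some hypersurface $X$. A chain of lines of any length can then be wound around $Y$. Sections of its normal bundle are followed from one line to the next. The gluing maps are chosen so that the space of their values stays close to a coordinate subspace, and only its dimension has to be recorded. This one computation treats $N_C$ and $T_X|_C$, for all $d$ and $e$ and in all characteristics. Higher genus is reached by attaching rational curves at two points.

Several ingredients are borrowed. Choosing the normal bundle first and the hypersurface afterwards is the method of Coskun and Riedl \cite{CR2} for rational normal curves, and they also count monomials along a chain of coordinate lines. Configurations of lines on special hypersurfaces appear in \cite{Zh,Ran1}. The three parts of Lemma \ref{basic} are known from \cite{At}, \cite{ALY} and \cite{LV} respectively, and bridges with perfectly balanced bundles are used in \cite{Ran,LV}. We prove what we need of all this. What appears to be new is the winding chain, together with Lemma \ref{counter} and its applications.

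\subsection{Contents}
Generalities on bundles and bridges are in \S\ref{sec-bundles}. Rational curves on hypersurfaces are constructed in \S\ref{sec-polygon}. Parts (A), (B) and (C) are proved in \S\S\ref{sec-pn}, \ref{sec-anti} and \ref{sec-fano}.

\section{Balanced bundles and bridges}\label{sec-bundles}

\subsection{Basics}
From now on, a bundle $E$ on a connected nodal curve is called \emph{balanced} if there are effective divisors $D,D'$, supported at smooth points, with
\[\deg D'=\deg D+1,\qquad H^1(E(-D))=0,\qquad H^0(E(-D'))=0.\]
This is an open condition in families. On a smooth curve it agrees with the earlier definition when $\chi(E)\ge\rk E$, as will be the case for the curves of the Main Theorem. On $\P^1$ it says that the summands have degrees $\ge-1$ differing by at most $1$.

The \emph{up modification} of $E$ at a smooth point $p$, along a line in the fibre, is the preimage of that line in $E(p)$.

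\begin{lem}\label{basic}
Let $E$ be a bundle of rank $r$ on $C$.
\begin{enumerate}
\item[(a)] If $C$ is smooth, $E$ is balanced and $\chi(E)\ge r$, then $E$ is ultra-balanced.
\item[(b)] If $C$ is smooth and $E$ is balanced, so is its up modification at a given point along a general line.
\item[(c)] Let $C=C_1\cup A$, where $A\cong\P^1$ meets $C_1$ in one or two points and $E|_A=\O(a)^r$ with $a\ge1$. If $E|_{C_1}$ is balanced, so is $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $u_1,\dots,u_s\le r$ be the dimensions of the quotients. Lowering them if necessary, assume $\sum u_i\le\chi(E)$. Let $W_i\subset H^0(E)^*$ be the image of $E^*|_{x_i}$. Any $j$ of the $W_i$ span a space of dimension $\min(jr,\chi(E))$, which is at least the sum of the corresponding $u_i$. Rado's theorem \cite{Rado} says that a finite list of subspaces has linearly independent representatives if any $j$ members of the list span at least $j$ dimensions. Apply it to the list in which $W_i$ occurs $u_i$ times. The representatives define quotients onto whose sum $H^0(E)$ surjects.

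(b) Take $D,D'$ general of degrees $t=\lfloor\chi(E)/r\rfloor$ and $t+1$. Specializing $D'$ to $D+p$ gives $h^0(E(p-D'))\le h^0(E(-D))<r$. As $H^0(E(-D'))=0$, the space $H^0(E(p-D'))$ embeds in the fibre at $p$, and a general line meets it in $0$. So the modification $E^+$ has $H^0(E^+(-D'))=0$, and clearly $H^1(E^+(-D))=0$.

(c) Put $\Delta=A\cap C_1$. Choose an effective divisor $D_A$ on $A\setminus\Delta$ with $E|_A(-\Delta-D_A)=\O(-1)^r$. Then $E(-D_A-D)$ and $E|_{C_1}(-D)$ have the same cohomology for every $D$ on $C_1\setminus\Delta$.
\end{proof}

By (a), the prefix ``ultra'' needs no further attention.

\subsection{Nodal curves}
A \emph{curve on $X$} will mean a map from a connected nodal curve $C$ to the smooth locus of $X$, and we write $T_X|_C$ for the pullback. If the map is unramified, it has a locally free normal sheaf $N_C$ and an exact sequence
\begin{equation}\label{normal}
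0\to T_C\to T_X|_C\to N_C\to\bigoplus_{p\text{ node}}T^1_p\to0,
\end{equation}
where each $T^1_p$ has length $1$. Let $N'_C$ be the kernel of the map to $\bigoplus T^1_p$. We use the following standard facts \cite{HH,GHS,Ko}.
\begin{enumerate}
\item[(D1)] If $H^1(N'_C)=0$, the deformation space of $C$ is smooth with tangent space $H^0(N_C)$, and the nodes can be kept or smoothed independently.
\item[(D2)] If $C=C_1\cup C_2$, then $N_{C_1}$ is the kernel of $N_C|_{C_1}\to\bigoplus_{p\in C_1\cap C_2}T^1_p$. Conversely, $N_C|_{C_1}$ is the up modification of $N_{C_1}$ at these points along the tangent lines of $C_2$.
\item[(D3)] Let $\Delta$ be a set of smooth points with $H^1(T_X|_C(-\Delta))=0$. Then the map extends over any deformation of $(C,\Delta)$, with the images of $\Delta$ moving as prescribed. In particular a subcurve with this vanishing at its attaching points \emph{follows} any deformation of the rest of the curve.
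\end{enumerate}

\begin{lem}\label{embed}
Let $C$ be a smooth curve of genus $g$ on a hypersurface $X$ of dimension $\ge3$. Suppose $E=N_C$ or $E=T_X|_C$ is balanced, with $\chi(E)\ge(g+2)\rk E$. Then $C$ deforms to an embedded curve on a general hypersurface of the same degree.
\end{lem}

\begin{proof}
Let $\Delta$ be any effective divisor of degree $2$. A general divisor of degree $g+2$ is linearly equivalent to $\Delta$ plus an effective divisor, so $H^1(E(-\Delta))=0$. Hence identifying two given points imposes $\dim X\ge3$ conditions on deformations. For $E=T_X|_C$ so does ramifying at a given point, and for $E=N_C$ the map is already unramified. Thus a general deformation is an embedding (cf.\ \cite[II.1.8]{Ko}). It has $H^1(N_C)=0$, so it deforms to all nearby hypersurfaces.
\end{proof}

\subsection{Bridges}
A \emph{bridge} on $C$ is a smooth rational curve attached to $C$ at two points. Each bridge raises the genus by $1$. Let $\dim X=r+1$.

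\begin{lem}\label{bridge}
Let $\Gamma=C\cup A_1\cup\dots\cup A_s$ be an unramified curve on $X$, with $C$ smooth and the $A_j$ bridges. Suppose that $N_C$ is balanced, that all summands of each $N_{A_j}$ have degree $\ge3$, and that $N_\Gamma|_{A_j}=\O(c)^r$ for some $c$. Then $\Gamma$ deforms to a smooth curve with balanced normal bundle.
\end{lem}

\begin{proof}
Let $p_j,q_j$ be the attaching points of $A_j$. Since $H^1(N_{A_j}(-2p_j-2q_j))=0$, we may deform $A_j$, with these points fixed, until its two tangent directions there are general. Then $N_\Gamma|_C$ is balanced by (D2) and Lemma \ref{basic}(b), and $N_\Gamma$ is balanced by Lemma \ref{basic}(c). The sheaf $N'_\Gamma$ contains $\bigoplus N_{A_j}(-p_j-q_j)$, and the quotient is an extension of $N_C$ by a torsion sheaf. So $H^1(N'_\Gamma)=0$ and $\Gamma$ can be smoothed.
\end{proof}

\begin{cor}\label{genus}
Let $C$ and $A\cong\P^1$ be smooth curves on a smooth irreducible $X$, and let $s\ge0$. Write $p,q$ for two general points of $C$.
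\begin{enumerate}
\item[(N)] Suppose $N_C$ is balanced and $H^1(N_C(-2p-2q))=0$. Suppose $N_A$ has summands of degree $\ge3$, and that general up modifications at two points turn it into $\O(c)^r$. Then $X$ carries a smooth curve of genus $g(C)+s$ and degree $\deg C+s\deg A$ with balanced normal bundle.
\item[(T)] Suppose $T_X|_C$ is balanced, $H^1(T_X|_C(-p-q))=0$, and $T_X|_A=\O(c)^{r+1}$ with $c\ge1$. Then $X$ carries a smooth curve of that genus and degree on which $T_X$ is balanced.
\end{enumerate}
\end{cor}

\begin{proof}
(N) Two-pointed deformations of $A$ dominate $X\times X$. So a general pair of points with general tangent directions is joined by a deformation of $A$ whose normal bundle, modified along those directions, is $\O(c)^r$. By the hypothesis on $C$, two general points of a general deformation of $C$, with their tangent directions, form such a pair. Choose $s$ pairs and apply Lemma \ref{bridge}.

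(T) In the same way, attach $s$ deformations of $A$ as bridges to a general deformation of $C$. Then use Lemma \ref{basic}(c) and (D3).
\end{proof}

\section{Chains of lines around a polygon}\label{sec-polygon}

In this section and in \S\S\ref{sec-anti}--\ref{sec-fano} we take $n\ge4$ and $3\le d\le n$, and put
\[b=n+1-d,\qquad r=n-2,\qquad m=n-1.\]
Thus $1\le b\le r$. For a rational curve of degree $e$ on a hypersurface $X$ of degree $d$, the bundle $T_X|_C$ has rank $m$ and degree $be$, while $N_C$ has rank $r$ and degree $be-2$.

\subsection{The polygon and its normal bundle}
Let $Y\subset\P^n$ be the closed polygon whose vertices are the coordinate points $p_0,\dots,p_{\ell-1}$, in cyclic order. We take $\ell=n+1$. When $d=n$ we also allow $\ell=4$, which is needed in \S\ref{sec-anti}.

For $\eta\in\kk^*$ define a bundle $E$ of rank $r$ on $Y$ as follows. On each side put $\O(1)^b\oplus\O^{r-b}$. At the initial vertex of the side, identify the fibre with $\kk^r$ by listing the summands with the $\O(1)$'s \emph{first}. At the terminal vertex, do so after rotating the list so that the $\O(1)$'s come \emph{last}. Glue the terminal fibre of each side to the initial fibre of the next by
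\[\operatorname{diag}(\eta^{r-1},\dots,\eta,1).\]
At each vertex $p$, let $\tau_p:E|_p\to\kk$ be the sum of the coordinates in the terminal fibre.

\begin{prop}\label{realize}
There is a hypersurface $X\supset Y$ of degree $d$, smooth along $Y$, such that $N_{Y/X}$ is the twist of $E$ by a line bundle of degree $0$ on every side, and the maps $N_{Y/X}\to T^1_p$ are the $\tau_p$ up to scalars.
\end{prop}

\begin{proof}
Write $N=N_{Y/\P^n}$ and $N'=\ker(N\to\bigoplus T^1_p)$.

\emph{Step 1: $\sHom(E,N')$ is globally generated and has $H^1=0$.}
Let $Y_j$ be the union of the sides lying in $\{x_j=0\}$. By \eqref{normal} and the Euler sequence, $N'$ is the image of $\bigoplus_j\O_Y(1)\,\partial/\partial x_j$. The $j$th summand maps to zero on the sides through $p_j$. The resulting surjection $\bigoplus_{j=0}^n\O_{Y_j}(1)\to N'$ is generically injective on every side, so it is an isomorphism. We must therefore consider $E^*(1)|_{Y_j}$, which on each side is a sum of copies of $\O$ and $\O(1)$.

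If $j<\ell$, then $Y_j$ is a chain and the claim is clear. Otherwise $Y_j=Y$ and $b=1$. A section of $E^*(1)$ is then given by its values at the vertices, subject to one equation for each side. That equation ties the first coordinate at the initial vertex to the last coordinate at the terminal vertex. Since $r\ge2$, no coordinate occurs in two equations, and the claim follows.

\emph{Step 2: embedding $E$ in $N$.}
By Step 1, the maps $\varphi:E\to N$ lifting all the $\tau_p$ form a nonempty affine space. At a smooth point of $Y$ their values fill the space of $(r+1)\times r$ matrices, where the non-injective ones have codimension $2$. At a vertex $p$ their values fill the space of lifts of $\tau_p$, whose general member is injective. So a general $\varphi$ is injective on every fibre. Its cokernel is the line bundle $\det N\otimes\det E^*$, of degree $n+1-b=d$ on each side.

The group $\operatorname{Pic}^0(Y)=\kk^*$ is divisible. After twisting $E$ by a suitable element of it, which does not affect Step 1, the cokernel is $\O_Y(d)$. We obtain a surjection $\psi:N\to\O_Y(d)$ with kernel $E$.

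\emph{Step 3: $H^0(\mathcal I_Y(d))\to H^0(N^*(d))$ is surjective.}
The fibre of $N^*(d)$ at $p_i$ has as a basis the monomials
\[x_{i-1}x_i^{d-2}x_{i+1},\qquad x_i^{d-1}x_j\quad(j\ne i-1,i,i+1).\]
They lie in the ideal of $Y$, and every other monomial of degree $d$ in that ideal has value $0$ in this fibre. As $d\ge3$ and $\ell\ge4$, no monomial is listed for two vertices. So the values at the vertices can be prescribed at will.

It remains to produce the sections supported on a single side $L=\overline{p_ip_{i+1}}$ and vanishing at its ends. The bundle $N^*|_L$ is the sum of the line bundles generated by
\[x_{i-1}x_{i+1},\qquad x_ix_{i+2},\qquad x_j\quad(j\ne i-1,i,i+1,i+2).\]
The required sections are thus spanned by products of one of these generators with a monomial in $x_i,x_{i+1}$ divisible by $x_ix_{i+1}$. Each such product vanishes to order $\ge2$ along every other side, so it induces zero there.

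\emph{Conclusion.}
Let $X$ be defined by a form inducing $\psi$. At a smooth point of $Y$, the hypersurface is smooth because $\psi\ne0$. At a vertex $p$, the image of $T_{\P^n}|_p$ in $N|_p$ is the hyperplane $\ker(N|_p\to T^1_p)$. It differs from $\ker\psi|_p=E|_p$, since $\tau_p\neq0$. So $X$ is smooth at $p$ too, and $N_{Y/X}=\ker\psi$.
\end{proof}

\subsection{Counting sections on a chain}
A \emph{chain} will now mean a curve $Z=L_1\cup\dots\cup L_e$ on $X$ whose components map isomorphically onto consecutive sides of $Y$, going round in the positive direction as often as necessary. The map is unramified. Let $v_{i-1},v_i\in L_i$ be the points over the vertices, so that $v_1,\dots,v_{e-1}$ are the nodes. For $I\subset\{0,\dots,e\}$ put
\[E_I=\ker\Big(E|_Z\xrightarrow{\ \tau\ }\bigoplus_{i\in I}\kk_{v_i}\Big).\]
The twist in Proposition \ref{realize} is trivial on $Z$. So (D2) gives $N_Z=E_{\{0,e\}}$ and $N'_Z=E_{\{0,1,\dots,e\}}$.

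\emph{Mark} some of the lines, and let $D$ consist of one interior point of each marked line. Now walk along $v_0,L_1,v_1,\dots,L_e,v_e$ with a \emph{counter} $\delta$, initially equal to $r$:
\begin{itemize}
\item at $v_i$ with $i\in I$, subtract $1$;
\item on an unmarked line, add $b$;
\item on a marked line, add $b-r$.
\end{itemize}
If $\delta$ exceeds $r$, reset it to $r$ and call this an \emph{overflow}.

\begin{lem}\label{counter}
Let $\eta$ be general. If the counter is never negative, then $H^1(E_I(-D))=0$. If moreover there is no overflow, then $H^0(E_I(-D))$ injects into $E|_{v_e}$, and its dimension is the final value of the counter.
\end{lem}

\begin{proof}
Let $W_\delta\subset\kk^r$ be spanned by the last $\delta$ coordinate vectors, and $F$ by the first $b$. At each stage, consider the sheaf on the part of $Z$ already traversed, and let $V(\eta)$ be the space of values of its sections at the current vertex. We prove the assertions for that part by induction. We also prove that $V(\eta)$ has dimension $\delta$ and, on entering each line, tends to $W_\delta$ as $\eta\to0$. We start with $V=\kk^r$ at $v_0$.

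\emph{An unmarked line.} Here the bundle is globally generated, so $H^1$ remains zero. The new space is the rotation of $V+F$. Since $W_\delta$ is transverse to $F$, it tends to $W_{\min(\delta+b,r)}$. Without overflow we have $V\cap F=0$. A section vanishing at the terminal vertex has its initial value in $V\cap F$, so it vanishes at both ends and hence on the line.

\emph{A marked line.} Here the bundle is $\O^b\oplus\O(-1)^{r-b}$, and its sections are identified with $F$ by evaluation at either end. Since $\delta+b\ge r$ we have $V+F=\kk^r$, so $H^1$ remains zero by Mayer--Vietoris. The new space is the rotation of $V\cap F$, which tends to $W_{\delta+b-r}$.

\emph{A vertex in $I$.} Since $\delta\ge1$, the functional $\tau$ is nonzero on $W_\delta$, hence on $V$. So $H^1$ remains zero. The new space tends to $W_\delta\cap\ker\tau$, which projects isomorphically onto the last $\delta-1$ coordinates.

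\emph{Gluing to the next line.} In all cases $V(\eta)$ is now the graph of a matrix, regular at $\eta=0$, which expresses the earlier coordinates in terms of the last $\dim V$ ones. The gluing map multiplies each entry of this matrix by a positive power of $\eta$. So the graph tends to $W_{\dim V}$.
\end{proof}

We fix $\eta$ so that the lemma holds for the finitely many chains, sets $I$ and markings that will occur. With no marked lines the counter returns to $r$ on each line. Hence $H^1(N'_Z)=0$, and (D1) applies to every chain.

The \emph{greedy marking} marks a line exactly when leaving it unmarked would cause an overflow. The counter then lies in $[1,r]$ after each line, whatever $I$ is. So Lemma \ref{counter} gives
\begin{equation}\label{greedy}
H^1(E_I(-D))=0,\qquad H^0(E_I(-D-v_e))=0.
\end{equation}
In particular $N_Z$ and $E|_Z$ are balanced.

\subsection{Rational curves}

\begin{thm}\label{rational}
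A general deformation of a chain of $e$ lines is a smooth rational curve $C$ with $N_C$ balanced. If $be\ge n$, then $T_X|_C$ is balanced too. A general hypersurface of degree $d$ contains an embedded rational curve of degree $e$ with the same properties.
\end{thm}

\begin{proof}
The statement on $N_C$ has just been proved. Suppose $be\ge n$, and write $be=m(t-1)+\rho$ with $0\le\rho\le r$. If $t=2$, the summands of $N_C$ are $\O(1)$ or $\O(2)$, so $T_X|_C=\O(2)\oplus N_C$ is balanced.

Let $t\ge3$. Mark greedily, and put into $I$ the indices $0$ and $e$ together with the terminal vertices of the marked lines numbered $2,\dots,t-2$, as these are reached. Suppose this produces $t'$ marked lines and puts $c\le t-3$ nodes into $I$. The final value of the counter lies in $[0,r-1]$ and equals
\[r+be-rt'-c-2=r(t-t')+(t-3-c)+\rho.\]
Hence $t'\ge t$, and therefore $c=t-3$. It follows that either $t'=t$, or $t'=t+1$ and the final value is $0$. Let $D$ now consist of the first $t$ marked points. Put $z=v_e$ in the first case, and let $z$ be the last marked point in the second. In both cases Lemma \ref{counter} gives
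\[H^1(E_I(-D))=0,\qquad H^0(E_I(-D-z))=0.\]

Deform $Z$ to a curve $Z'$, keeping exactly the $t-3$ nodes in $I$ and carrying $D$ and $z$ along. Then $E_I$ deforms flatly to $N'_{Z'}$, which inherits both vanishings. Each of the $t-2$ components of $Z'$ contains exactly three points that are nodes or points of $D$. The sheaf $T_{Z'}$ is the direct sum, over the components, of the sheaves of vector fields vanishing at the nodes. So $T_{Z'}(-D)$ is a sum of $\O(-1)$'s on the components. The sequence
\[0\to T_{Z'}\to T_X|_{Z'}\to N'_{Z'}\to0\]
now gives $H^1(T_X|_{Z'}(-D))=0=H^0(T_X|_{Z'}(-D-z))$. Thus $T_X$ is balanced on $Z'$, and hence on a general deformation of $Z$.

The last assertion follows from Lemma \ref{embed} when $be\ge n$. When $be<n$, take $\ell=n+1$. Then $Z$ is already embedded, and $H^1(N_C)=0$ lets $C$ deform with $X$.
\end{proof}

\section{Projective space}\label{sec-pn}

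We prove (A). The maps of degree $e>2g-2$ from smooth curves of genus $g$ to $\P^n$ form an irreducible family, and in our range its general member is an embedding. So it suffices to give one example for each of the two bundles.

Consider the monomial curves $x_i=s^{e-a_i}t^{a_i}$, where $0=a_0<\dots<a_n=e$, and put $k_i=a_i-a_{i-1}$. Their syzygies are standard; see \cite{CR1}.

\subsection{The tangent bundle}
The relations $t^{k_i}x_{i-1}=s^{k_i}x_i$ give $T_{\P^n}|_C=\bigoplus\O(e+k_i)$. With the $k_i$ as nearly equal as possible this is balanced, for any $e\ge n$. For $e=n$ it is $\O(n+1)^n$. Corollary \ref{genus}(T) now gives examples of genus $g$ for all $e\ge(g+1)n$.

\subsection{The normal bundle in genus $0$}
For an unramified map with $L=\O_C(1)$, the bundle $N_C^*\otimes L$ is the kernel of the map from $\O_C^{n+1}$ onto the bundle $\mathcal P^1(L)$ of principal parts. Take $k_1=k_n=1$ and all $k_i\in\{1,2\}$. For $1\le i\le n-1$ the vector with entries
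\[k_{i+1}t^{k_i+k_{i+1}},\qquad-(k_i+k_{i+1})s^{k_i}t^{k_{i+1}},\qquad k_is^{k_i+k_{i+1}}\]
in positions $i-1,i,i+1$ lies in this kernel. If all $k_i$ are nonzero in $\kk$, these vectors are independent at every point, so
\[N_C=\bigoplus_{i=1}^{n-1}\O(e+k_i+k_{i+1}).\]
For $n\le e\le2n-2$ we can arrange the $k_i$ so that no two $1$'s, or no two $2$'s, are adjacent. Then $N_C$ is balanced. In characteristic $2$ this still applies when $e=n$.

To raise the degree by $n-1$, attach to $C$ at one point $p$ a rational normal curve $R$ of degree $n-1$, lying in a hyperplane $H$ transverse to $C$. (Curves in a hyperplane are used similarly in \cite{LV}.) By (D2), $N_{C\cup R}|_R$ is an extension of $\O(n)$ by $N_{R/H}=\O(n+1)^{n-2}$. Twist it down by a divisor $D_R$ of degree $n+1$ on $R$. Then $H^1$ vanishes, and the sections evaluate isomorphically onto the kernel of $N_{C\cup R}|_p\to T^1_p$. By (D2) again,
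\[H^i(N_{C\cup R}(-D_R-D))=H^i(N_C(-D))\]
for every $D$ on $C\setminus p$. So a general smoothing of $C\cup R$ is balanced if $C$ is. This gives all $e\ge n$, and in characteristic $2$ all $e\ge n$ with $e\equiv1\pmod{n-1}$.

\subsection{Genus $1$ in characteristic $2$}
Here we exploit the invariance of the Harder--Narasimhan filtration under translations, a familiar device. Let $e\ge n+1$. Take an ordinary elliptic curve $C$, a cyclic subgroup $G\subset C(\kk)$ of order $e$, and the pullback $L$ of a line bundle of degree $1$ on $C/G$. Choose a $G$-stable subspace $V\subset H^0(L)$ of dimension $n+1$, by triangularizing a generator.

Let $\Phi:C\to C'$ be the relative Frobenius. Then $\mathcal P^1(L)=\Phi^*\Phi_*L$, because $C\times_{C'}C$ is the first neighbourhood of the diagonal. The bundle $\Phi_*L$ has rank $2$ and degree $e$. As $G$ acts freely on $C'$, every equivariant bundle on $C'$ has degree divisible by $e$.

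The image $M$ of $V\otimes\O_{C'}\to\Phi_*L$ is globally generated with $h^0(M)>2$. So its degree is positive, hence $\ge e$. If $M$ had rank $1$, the nonzero map $\Phi^*M\to L$ would give $2\deg M\le e$. Therefore $M=\Phi_*L$, and $V$ defines an unramified map with $N_C^*\otimes L=\Phi^*K$, where $K=\ker(V\otimes\O_{C'}\to\Phi_*L)$.

The bundle $K$ has degree $-e$ and no sections, and it lies in a trivial bundle, so all its nonzero subbundles have negative degree. Its maximal destabilizing subbundle is $G$-invariant, so has degree $\le-e$. It must then be $K$ itself, and $K$ is semistable. On an elliptic curve Frobenius pullback preserves semistability \cite{MR}, so $N_C$ is semistable, of slope $>e$. A semistable bundle on $C$ has $H^1=0$ in positive degree and $H^0=0$ in negative degree, and in degree $0$ its general twist has no cohomology. Thus $N_C$ is balanced.

\subsection{Higher genus}
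For $n\ge4$ let $A$ be the curve $R$ above, with $N_A=\O(n+1)^{n-2}\oplus\O(n-1)$. For $n=3$ let $A$ be a curve of type $(1,3)$ on a smooth quadric. Then $N_A$ is an extension of $\O(8)$ by $\O(6)$, so it is $\O(7)^2$ or $\O(6)\oplus\O(8)$. In all cases $A$ satisfies the hypotheses of Corollary \ref{genus}(N), and $a=\deg A\le2n$.

Let $g\ge1$ and $e\ge2(g+1)n$. Apply the corollary to a balanced rational curve of degree $e-ga\ge2n$ or, in characteristic $2$, to a balanced elliptic curve of degree $e-(g-1)a\ge4n$. The vanishing of $H^1(N_C(-2p-2q))$ holds because $N_C$ is a quotient of $\O_C(1)^{n+1}$. This completes the proof of (A).\qed

\section{Anticanonical hypersurfaces}\label{sec-anti}

We prove (B). The case $g=0$ is contained in Theorem \ref{rational}, so let $g\ge1$ and $e\ge4gm$. We have $b=1$ and $m=r+1$, and we take $\ell=4$.

One curve must now be good for both bundles. A bridge of degree $4r$ suits the normal bundle, while one of degree $2m$ suits the tangent bundle. We construct a nodal curve whose components can be grouped in either way.

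\subsection{Partial smoothings}
Cut a chain into subchains at some of its nodes. A \emph{partial smoothing} is a general deformation keeping exactly those nodes. We need the following remark.
\begin{enumerate}
\item[$(*)$] Consecutive components of a partial smoothing form a partial smoothing of the corresponding subchain, and a partial smoothing of that subchain extends to one of the whole chain.
\end{enumerate}
Indeed, the deformations in question form smooth spaces, with tangent spaces of the form $H^0(E_I)$. Restriction to the subchain is surjective on these. This is because $\tau$ is nonzero on the summand $\O(1)$ at both ends of a line, so a section extends across an adjacent line with $\tau=0$ at the far end.

By $(*)$ and Theorem \ref{rational}, a component of degree $\ge2$ of a partial smoothing is free, that is, $T_X$ is globally generated on it.

\subsection{A cycle of degree $4m$}
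A chain of $4m$ lines closes up to an \'etale cover of $Y$. Cut this cycle into three consecutive chains $\bar P,\bar A',\bar A''$ of lengths $4$, $2m-4$ and $2m$.

\begin{lem}\label{cycle}
A partial smoothing $P\cup A'$ of $\bar P\cup\bar A'$ can be completed to an unramified cycle $G=P\cup A'\cup A''$, with $A''$ a smooth rational curve joining general points of $A'$ and $P$, so that:
\begin{enumerate}
\item[(i)] $T_X|_{A''}=\O(2)^m$;
\item[(ii)] for $A=A'\cup A''$, both $N_A$ and $N_G|_A$ are balanced.
\end{enumerate}
\end{lem}

\begin{proof}
On a chain of $2m$ lines, take $I=\{0,4,2m\}$ and mark the first and last lines. The counter is $0$ after $L_1$ and $\min(2,r-1)$ after $v_4$. The next $2r-3$ lines bring it to $r$, and it ends at $0$. As $D$ is linearly equivalent to $v_0+v_{2m}$, Lemma \ref{counter} gives $H^1(E_I(-v_0-v_{2m}))=0$. The same vanishing follows for $I=\{0,2m\}$.

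So evaluation at the two ends is a smooth map to $X\times X$, both from the two-pointed deformations of $\bar P\cup\bar A'$ that keep the node and from the two-pointed deformations of $\bar A''$. The fibre product of these spaces is therefore smooth and dominates both factors. Let $G$ be its general member. Then (i) follows from Theorem \ref{rational}. Property (ii) holds on the cycle of lines by \eqref{greedy}, and it is an open condition.
\end{proof}

\subsection{The nodal curve}
Take a chain of $e-4gr$ lines, made of a chain of length $e-4gm$ followed by $g$ copies of $\bar P$. Let
\[C_0\cup P_1\cup\dots\cup P_g\]
be a partial smoothing, where $C_0$ is absent if $e=4gm$. By $(*)$, each $P_j$ extends to a partial smoothing $P_j\cup A'_j$ of $\bar P\cup\bar A'$. For $j=1$ we make the choice so that $C_0\cup P_1\cup A'_1$ is a partial smoothing of a chain, which $(*)$ also permits. Since $A'_j$ is free, its attaching point moves on $P_j$, so we may assume it is not one of the earlier nodes. Complete each $P_j\cup A'_j$ by Lemma \ref{cycle}, and put
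\[\Gamma=C_0\cup\bigcup_{j=1}^g(P_j\cup A'_j\cup A''_j).\]
This is an unramified nodal curve of genus $g$ and degree $e$.

The curves $P_j$ and $A'_j$ are free, the $A''_j$ satisfy (i), and $H^1(T_X|_{C_0})=0$. Hence $H^1(T_X|_\Gamma)=0$. So $\Gamma$ is a smooth point of the space of stable maps to $X$, and lies on a single component $\mathcal M$. It suffices to find, for each of the two bundles, a deformation of $\Gamma$ on which it is balanced.

\emph{The normal bundle.} Put $A_j=A'_j\cup A''_j$. As $A'_j$ is free and $A''_j$ satisfies (i), the twist of $T_X|_{A_j}$ by minus the two attaching points has $H^1=0$. By (D3) we can smooth $C_0\cup P_1\cup\dots\cup P_g$ to a general curve $C$, while each $A_j$ follows and becomes smooth. Then $N_C$ is balanced by Theorem \ref{rational}. By (ii), $N_{A_j}$ is balanced of degree $4r-2\ge3r$, and the normal bundle of the whole curve restricts to $\O(4)^r$ on $A_j$. So Lemma \ref{bridge} applies.

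\emph{The tangent bundle.} Put
\[B_1=C_0\cup P_1\cup A'_1,\qquad B_j=P_j\cup A'_j\quad(j\ge2).\]
Each is a partial smoothing of a chain, of degree $\ge2m$ for $j=1$ and exactly $2m$ otherwise. Deform $B_1,\dots,B_g$ in turn to general smooth curves. Each time the rest of the curve follows, since it consists of trees of free curves together with the bridges $A''_j$. By Theorem \ref{rational}, $T_X$ is now balanced on $B_1$, and equals $\O(2)^m$ on $B_2,\dots,B_g$ as well as on all the $A''_j$. Apply Lemma \ref{basic}(c) to remove first the $A''_j$ and then $B_g,\dots,B_2$. It shows that $T_X$ is balanced on the whole curve.

Thus the general member of $\mathcal M$ is a smooth curve on which both bundles are balanced. It has $\chi(T_X|_C)=e+m(1-g)\ge(g+2)m$, so Lemma \ref{embed} completes the proof of (B).\qed

\section{Hypersurfaces of lower degree}\label{sec-fano}

\begin{thm}\label{fano}
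Let $X\subset\P^n$ be a general hypersurface of degree $d$, $3\le d<n$, and put $c=\lceil4/b\rceil$. Then $X$ contains a smooth curve of genus $g$ and degree $e$ that is
\begin{enumerate}
\item[(i)] ultra-balanced, provided $be\ge gbcr+3r+2$;
\item[(ii)] ultra ambient-balanced, provided $be\ge gbm+n$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Corollary \ref{genus} with $s=g$ to rational curves given by Theorem \ref{rational}.

(i) Take $A$ of degree $cr$ and $C$ of degree $e-gcr$. Both normal bundles are balanced of degree $\ge3r$. The bundle $N_A$ has degree $bcr-2$, so two general up modifications turn it into $\O(bc)^r$.

(ii) Take $A$ of degree $m$ and $C$ of degree $e-gm$. Since $b\ge2$ we have $bm\ge n$, so $T_X|_A=\O(b)^m$. The bundle $T_X|_C$ is balanced of slope $>1$.

For the resulting curves, $\chi(N)=be+(r-2)(1-g)\ge(g+2)r$ in case (i), and $\chi(T_X)=be+m(1-g)\ge(g+2)m$ in case (ii). So Lemmas \ref{embed} and \ref{basic}(a) apply.
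\end{proof}

Since $bc\le b+3\le n+1$, both bounds hold when $be\ge(g+1)n^2$. This proves (C).

Finally we compare with \cite{Ran}. Each of the hypotheses imposed there for $d<n$ asks for an integer $e_0\in[(g+1)n,e]$ such that
\[\frac{e-de_0}{n-d}+e,\]
or its integer part, equals $e_0$ plus a specified nonnegative integer. In particular the displayed number is at least $e_0$, which says that $be\ge ne_0\ge(g+1)n^2$. So (C) covers every case treated there.

\end{document}
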